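\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Two-dimensional Douglas tori without conjugate points are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend E.~Hopf's theorem, which fails for general Finsler metrics, to all Douglas metrics: on the 2-torus and on the Klein bottle, a Douglas metric without conjugate points is the sum of a locally Minkowski metric and an exact 1-form.
\end{abstract}

\section{Introduction}

A {\it Douglas metric} is a Finsler metric whose unparameterised geodesics are those of a torsion-free affine connection $\Gamma$. Riemannian and locally Minkowski metrics have this property, and it survives the addition of a closed 1-form.

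In dimension two the class is much larger than these examples suggest. By an argument going back to Darboux, the geodesics of {\it every} affine connection are locally the geodesics of a Finsler metric, see \cite{AB}, whereas a generic connection shares its geodesics with no Riemannian metric \cite{BDE}. It is therefore natural to look for assumptions that force a Douglas metric to be one of the obvious ones. Matveev and Saberali \cite{MS} showed that the existence of a nontrivially conformally related Douglas metric is such an assumption. Bartelme{\ss} and Lang \cite{BL} showed the same for the assumption that all tangent spaces are isometric. In both cases the problem reduces to an ODE on a single tangent plane.

Here we consider an assumption that concerns only the geodesics, and ask: {\it which Douglas metrics on the torus have no conjugate points?}

\begin{example}\label{ex}
Let $F_0(y)$ be a Minkowski norm on $\R^2$, and let $h$ be a function on $\R^2/\Z^2$ such that $F=F_0+dh$ is positive. The geodesics of $F$ are straight lines, so $F$ is Douglas and has no conjugate points.
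\end{example}

A Riemannian torus without conjugate points is flat. This is due to E.~Hopf \cite{H} in dimension two and to Burago and Ivanov \cite{BI} in general. For Finsler metrics the statement fails already in dimension two, where many tori without conjugate points differ from Example \ref{ex}, see \cite{Bu,CK,Z}. We prove that none of them is Douglas.

\begin{theorem}\label{A}
Let $F$ be a Douglas metric without conjugate points on the 2-torus or on the Klein bottle. Then $F=F_0+dh$, where $F_0$ is locally Minkowski and $h$ is a function. In the case of the torus, $F$ is isometric to one of the metrics of Example \ref{ex}.
\end{theorem}

We deduce this from a version of Hopf's theorem in which no metric appears. The geodesics of a connection on a closed surface, once parameterised, define a flow on the circle bundle of oriented tangent directions. Whether this flow preserves a smooth positive volume does not depend on the parameterisation.

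\begin{theorem}\label{B}
Let $\Gamma$ be a torsion-free connection without conjugate points on the 2-torus. Suppose its geodesic flow on the circle bundle preserves a smooth positive volume. Then some diffeomorphism of the torus onto $\R^2/\Z^2$ sends all geodesics of $\Gamma$ to straight lines.
\end{theorem}

The invariant volume cannot be omitted (Example \ref{ex2}). Also, Theorem \ref{A} cannot be reduced to Hopf's theorem by a general metrisability statement such as Szab\'o's theorem for Berwald metrics \cite{Sz}: we construct Douglas metrics on the torus whose geodesics are not those of any Riemannian metric (Theorem \ref{C}).

Hopf's theorem has been extended in other directions. Bialy \cite{Bi} treated magnetic flows, and Barbosa Gomes, Dias Carneiro and Ruggiero \cite{GCR} treated analytic Finsler tori whose flag curvature depends only on the point. Thermostat flows without conjugate points, a class containing the flows of Theorem \ref{B}, were studied in \cite{AD,EM}; there the absence of conjugate points does not by itself imply flatness. Metrics on tori whose geodesics are already known to be straight lines are treated in \cite{AG}. To our knowledge Theorems \ref{A} and \ref{B} are new.

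The proof uses several known ideas. We work in polar coordinates on the tangent planes and symmetrise the metric, as in \cite{MS}. Lemma \ref{darboux} is Darboux's observation. Lemma \ref{coh} is a form of the Pestov identity for thermostats, cf.\ \cite{DP,MP}. Lemma \ref{comm} is a projective version of the Pestov--Uhlmann commutator formula \cite{PU}; fibrewise holomorphic functions also underlie the twistor theory of projective surfaces \cite{LM}. The new step is to apply the Hilbert transform twice. Applied to the logarithm of the invariant volume, it produces a circle-valued first integral. Applied to a delta function on a level set of that integral, it produces a fractional-linear first integral.

Throughout, smooth means $C^\infty$. Finsler metrics are smooth outside the zero section and strongly convex, and need not be reversible.

\section{Proof of Theorems \ref{A} and \ref{B}}

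\subsection{The Douglas condition in polar coordinates}

Let $M=\R^2/\Z^2$ with coordinates $x^1,x^2$. We write $y^1=r\cos\theta$, $y^2=r\sin\theta$, so the circle bundle is $N=M\times\R/2\pi\Z$. The geodesics of $\Gamma$, parameterised by Euclidean arc length, are the projections of the trajectories of
\begin{equation}\label{X}
X=\cos\theta\,\partial_{x^1}+\sin\theta\,\partial_{x^2}+\lambda\,\partial_\theta ,
\end{equation}
where
\begin{align*}
\lambda={}&-\Gamma^2_{11}\cos^3\theta+(\Gamma^1_{11}-2\Gamma^2_{12})\cos^2\theta\sin\theta\\
&+(2\Gamma^1_{12}-\Gamma^2_{22})\cos\theta\sin^2\theta+\Gamma^1_{22}\sin^3\theta .
\end{align*}
Every cubic form in $\cos\theta,\sin\theta$ with smooth coefficients arises in this way. The Fourier series of $\lambda$ in $\theta$ contains only the frequencies $\pm1,\pm3$, and the shift $\theta\mapsto\theta+\pi$ sends $X$ to $-X$. A volume $\rho\,dx\,d\theta$ is preserved by $X$ if and only if
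\begin{equation}\label{rho}
X\rho+\lambda_\theta\,\rho=0 .
\end{equation}
Recall that $F=rf(x,\theta)$ is a Finsler metric exactly when $f>0$ and $f+f_{\theta\theta}>0$.

\begin{lemma}\label{darboux}
If the Finsler metric $F=rf$ has the geodesics of $\Gamma$, then $\rho=f+f_{\theta\theta}$ is a positive solution of \eqref{rho}. Conversely, if \eqref{rho} has a smooth positive solution, then it has one that is $\pi$-periodic in $\theta$, and some reversible Finsler metric has the geodesics of $\Gamma$.
\end{lemma}

\begin{proof}
Put $H=-\sin\theta\,\partial_{x^1}+\cos\theta\,\partial_{x^2}$. The $y$-gradient of $F$ is $f\,(\cos\theta,\sin\theta)+f_\theta\,(-\sin\theta,\cos\theta)$. Along the trajectories of $X$, the tangential component of the Euler--Lagrange equation holds identically, and the normal component is
\begin{equation}\label{EL}
\mathcal E:=\lambda f+Xf_\theta-Hf=0 .
\end{equation}
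Differentiation gives $\mathcal E_\theta=X\rho+\lambda_\theta\rho$ with $\rho=f+f_{\theta\theta}$. This proves the first claim.

If $\rho$ solves \eqref{rho}, so does $\rho(x,\theta)+\rho(x,\theta+\pi)$. Given a positive $\pi$-periodic solution $\rho$, set
$$f(x,\theta)=\frac12\int_\theta^{\theta+\pi}\sin(s-\theta)\,\rho(x,s)\,ds .$$
This function is positive and $\pi$-periodic, and $f+f_{\theta\theta}=\rho$. Hence $\mathcal E_\theta=0$. Since $\mathcal E$ changes sign under $\theta\mapsto\theta+\pi$, it vanishes.
\end{proof}

Until the end of \S\ref{sB} we assume the hypotheses of Theorem \ref{B}, and fix a positive $\pi$-periodic solution $\rho$ of \eqref{rho}. Minimising the length of loops for the metric of Lemma \ref{darboux}, we see that every nontrivial free homotopy class of $M$ contains a closed geodesic.

\subsection{Necessary conditions implied by the absence of conjugate points}

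Put $V=\partial_\theta$ and $K=\lambda^2-H\lambda$. The fields $X,H,V$ form a frame on $N$, and
\begin{equation}\label{br}
[X,V]=-H-\lambda_\theta V,\qquad [X,H]=KV-\lambda X .
\end{equation}
Define the operator
\begin{equation}\label{J}
\mathcal Jm=X(Xm+\lambda_\theta m)+Km=(X+\lambda_\theta)Xm+\mathcal K m,
\qquad \mathcal K:=K+X\lambda_\theta .
\end{equation}

Consider a covector field $\alpha$ along a trajectory that is invariant under the flow and satisfies $\alpha(X)=0$. By \eqref{br}, the functions $m=\alpha(V)$ and $n=\alpha(H)$ satisfy $\dot m=-n-\lambda_\theta m$ and $\dot n=Km$. Thus $\mathcal Jm=0$ along the trajectory, and all solutions of this ODE arise in this way. If $\alpha\neq0$, then $m$ vanishes exactly where $\ker\alpha=\operatorname{span}(X,V)$. Two points of a geodesic are conjugate exactly when the flow carries the plane $\operatorname{span}(X,V)$ at the first point to the same plane at the second. So our assumption reads:
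\begin{equation}\label{nc}
\text{along a trajectory, a nonzero solution of $\mathcal Jm=0$ has at most one zero.}
\end{equation}

The formal adjoint of $X$ in $L^2(N,dx\,d\theta)$ is $-(X+\lambda_\theta)$. Therefore $\mathcal J$ is symmetric, and for smooth real functions $m$ on $N$ we have
$$Q(m):=-\int_N m\,\mathcal Jm\,dx\,d\theta=\int_N\big((Xm)^2-\mathcal Km^2\big)\,dx\,d\theta .$$

\begin{lemma}\label{pos}
$Q(m)\ge0$ for all $m$. If $Q(m)=0$, then $\mathcal Jm=0$.
\end{lemma}

\begin{proof}
Let $w=1/\rho$. Along a trajectory $\dot w=\lambda_\theta w$, so $\mathcal Ju=0$ is the Sturm--Liouville equation $(w\dot u)^{\cdot}+w\mathcal Ku=0$. By \eqref{nc} it has a positive solution $u$ on any compact interval: take one that vanishes at a point outside the interval. Hence every compactly supported function $g(t)$ satisfies
$$\int w\,(\dot g^2-\mathcal Kg^2)\,dt=\int w\Big(\dot g-\frac{\dot u}{u}\,g\Big)^2dt\ \ge\ 0 .$$
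Apply this on the trajectory $\Phi_t(z)$ to $g(t)=\chi(t)\,m(\Phi_t(z))$, where $0\neq\chi\in C_c^\infty(\R)$. Then integrate over $z$ with respect to the invariant volume $\rho\,dx\,d\theta$. As $\int\chi\dot\chi\,dt=0$, the result is
$$Q(m)\int\chi^2\,dt+\int_N m^2\,dx\,d\theta\int\dot\chi^2\,dt\ \ge\ 0 .$$
Replacing $\chi(t)$ by $\chi(t/T)$ and letting $T\to\infty$ gives $Q(m)\geq0$. The second claim holds because a zero of a nonnegative quadratic form lies in its kernel.
\end{proof}

We call a function on $N$ {\it linear} if it has the form $\eta_1(x)\cos\theta+\eta_2(x)\sin\theta$, and we identify it with the 1-form $\eta=\eta_1dx^1+\eta_2dx^2$. For example, $Xh=dh$ for a function $h$ on $M$.

\begin{lemma}\label{coh}
Let $G$ be $\R$ or $\R/2\pi\Z$, and let $g:N\to G$ be a smooth map such that $Xg=\eta$ is linear. Then $\eta=dh$ for a smooth map $h:M\to G$.
\end{lemma}

\begin{proof}
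Write $d\eta=\omega(x)\,dx^1\wedge dx^2$. The 1-form $\alpha=dg-\eta$ on $N$ satisfies $\alpha(X)=0$ and $d\alpha=-\omega\,dx^1\wedge dx^2$. Put $m=\alpha(V)=g_\theta$ and $n=\alpha(H)$. Evaluating $d\alpha$ on $(X,V)$ and on $(X,H)$ by means of \eqref{br}, we get
$$Xm+n+\lambda_\theta m=0,\qquad Xn-Km=-\omega .$$
Thus $\mathcal Jm=\omega$. The number $c=\int_0^{2\pi}m\,d\theta$ lies in $2\pi\Z$, so it does not depend on $x$. Consequently
$$Q(m)=-\int_N m\,\omega\,dx\,d\theta=-c\int_M d\eta=0 .$$
By Lemma \ref{pos}, $\omega=\mathcal Jm=0$, so $\eta$ is closed. The integral of $\eta$ over a closed geodesic is the increment of $g$ along a closed trajectory. It is therefore zero if $G=\R$, and lies in $2\pi\Z$ if $G=\R/2\pi\Z$. Since closed geodesics generate $H_1(M,\Z)$, the lemma follows.
\end{proof}

\begin{remark}
For the Riemannian metric $F=e^{\sigma(x)}r$ the function $\lambda=H\sigma$ is linear, so one can take $g=\theta$. Then $m=1$ and $\omega=-\Delta\sigma$, and the equality $Q(m)=0$ is the Gauss--Bonnet formula. In this case Lemma \ref{coh} already gives Hopf's theorem.
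\end{remark}

\subsection{Proof of Theorem \ref{B}}\label{sB}

For a smooth real function $g=\sum_k g_k(x)e^{ik\theta}$ on $N$, let
$$\widetilde g=-i\sum_k\operatorname{sgn}(k)\,g_k(x)e^{ik\theta}$$
be its Hilbert transform in $\theta$. It is again smooth and real. If $g$ is $\pi$-periodic, then
\begin{equation}\label{kernel}
\widetilde g(x,\theta)=\frac1\pi\ \mathrm{p.v.}\!\int_0^\pi g(x,s)\cot(\theta-s)\,ds .
\end{equation}
The next lemma is where we use that $\lambda$ is cubic.

\begin{lemma}\label{comm}
If $g$ is $\pi$-periodic in $\theta$, then $X\widetilde g-\widetilde{Xg}$ is linear.
\end{lemma}

\begin{proof}
Only even $k$ occur in $g$. The function $X(g_ke^{ik\theta})$ contains only the frequencies $k\pm1$ and $k\pm3$, and for $k=0$ only $\pm1$. So the frequencies $\geq3$ in $Xg$ come only from terms with $k>0$, and the frequencies $\le-3$ only from terms with $k<0$. Hence $X\widetilde g$ and $\widetilde{Xg}$ can differ only at the frequencies $\pm1$.
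\end{proof}

\begin{lemma}\label{first}
There is a smooth map $\psi:N\to\R/2\pi\Z$ with $X\psi=0$ whose restriction to each fibre has degree one.
\end{lemma}

\begin{proof}
By \eqref{rho}, the $\pi$-periodic function $g=\ln\rho$ satisfies $Xg=-\lambda_\theta$. Moreover $\widetilde{\lambda_\theta}=\sum_k|k|\lambda_ke^{ik\theta}$ differs from $3\lambda$ by a linear function. By Lemma \ref{comm}, $X\widetilde g+3\lambda$ is linear. Since $X\theta=\lambda$, the circle-valued map
$$\varphi=\theta+\tfrac13\,\widetilde g$$
has linear derivative $X\varphi$. By Lemma \ref{coh}, $X\varphi=dh$ with $h:M\to\R/2\pi\Z$. Take $\psi=\varphi-h$.
\end{proof}

The map $\psi$ need not be monotone on the fibres. Nevertheless it yields a family of foliations of $M$ by geodesics.

\begin{lemma}\label{graph}
Let $c$ be a regular value of $\psi$. Then $\psi_\theta\neq0$ on $\psi^{-1}(c)$, and every component of $\psi^{-1}(c)$ is the graph of a smooth map $M\to\R/2\pi\Z$.
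\end{lemma}

\begin{proof}
The form $d\psi$ is invariant and vanishes on $X$, so $m=\psi_\theta$ satisfies $\mathcal Jm=0$. Suppose $m=0$ at a point where $d\psi\ne0$. At this point $Xm=-H\psi\neq0$, so the set $\{m=0\}$ contains a small disc on which $Xm\neq 0$. A flow box around this disc has positive volume. By Poincar\'e recurrence some trajectory crosses the disc at two different times, which contradicts \eqref{nc}.

It follows that the components $\Sigma_1,\dots,\Sigma_l$ of $\psi^{-1}(c)$ are finite coverings of $M$, say with $d_1,\dots,d_l$ sheets. The sign $\epsilon_i$ of $\psi_\theta$ is constant on $\Sigma_i$. Computing the degree of $\psi$ on a fibre gives $\sum_i\epsilon_id_i=1$.

Let $i\ne j$. For $z\in\Sigma_i$, count the points of $\Sigma_j$ on the arc of the fibre running from $z$ in the positive direction to the next point of $\Sigma_i$. This number is locally constant in $z$, hence constant, so $d_i$ divides $d_j$. By symmetry all the $d_i$ are equal, and $\sum_i\epsilon_id_i=1$ forces them to equal $1$.
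\end{proof}

\begin{lemma}\label{key}
There are linear functions $\ell_1,\ell_2$, independent as 1-forms at every point of $M$, such that $\vartheta=\arg(\ell_1+i\ell_2)$ satisfies $X\vartheta=0$.
\end{lemma}

\begin{proof}
By Sard's theorem $\psi$ has a regular value $c$. Let $\theta=\theta_0(x)$ be a component of $\psi^{-1}(c)$. By Lemma \ref{graph} and the implicit function theorem, a thin neighbourhood $U$ of this graph is foliated by graphs $\theta=\theta_t(x)$, $|t|<\varepsilon$, on which $\psi=c+t$. The function $a_t(x)=|\partial_t\theta_t(x)|$ is smooth and positive.

For $\chi\in C^\infty_c(-\varepsilon,\varepsilon)$, let $g_\chi$ be the $\pi$-periodic function that equals $\pi\chi(t)$ on the graphs of $\theta_t$ and $\theta_t+\pi$, and vanishes outside $U$ and its shift by $\pi$. It is smooth and $Xg_\chi=0$. By Lemmas \ref{comm} and \ref{coh},
$$X\widetilde g_\chi=\eta_\chi\quad\text{for an exact 1-form }\eta_\chi .$$
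Outside the support of $g_\chi$, formula \eqref{kernel} gives
$$\widetilde g_\chi(x,\theta)=\int\chi(t)\,a_t(x)\cot\big(\theta-\theta_t(x)\big)\,dt .$$
Let $\chi$ run through nonnegative functions of integral one whose supports shrink to $0$. On the set $W=\{\sin(\theta-\theta_0(x))\neq0\}$, the functions $\widetilde g_\chi$ converge, locally uniformly with all derivatives, to
$$R=a_0(x)\cot\big(\theta-\theta_0(x)\big).$$
A linear function is determined by its values on the graphs of $\theta_0+\pi/3$ and $\theta_0+2\pi/3$, which are compact subsets of $W$. Hence the forms $\eta_\chi$ converge smoothly to a 1-form $\eta$, and $XR=\eta$ on $W$. The integral of $\eta$ over every loop is zero, so $\eta=dh$ for a function $h$ on $M$. Thus $X(R-h)=0$ on $W$.

Now $R-h=\ell_1/\ell_2$, where
$$\ell_1=a_0\cos(\theta-\theta_0)-h\sin(\theta-\theta_0),\qquad \ell_2=\sin(\theta-\theta_0).$$
These linear functions are independent because $a_0>0$. We have shown that $X\cot\vartheta=0$ on $W$. As $W$ is dense, $X\vartheta=0$ everywhere.
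\end{proof}

It remains to use the invariant volume once more. Let $E_1,E_2$ be the frame on $M$ dual to $\ell_1,\ell_2$, and put $|\ell|=(\ell_1^2+\ell_2^2)^{1/2}$. We take $(x,\vartheta)$ as coordinates on $N$. By Lemma \ref{key}, in these coordinates
$$X=\ell_1E_1+\ell_2E_2=|\ell|\,Y,\qquad Y=\cos\vartheta\,E_1+\sin\vartheta\,E_2 .$$
The field $Y$ preserves the volume $|\ell|\rho\,dx\,d\theta$, which we write as $e^{g}\,dx\,d\vartheta$. With divergences taken with respect to $dx$, this says that $Yg=-\cos\vartheta\operatorname{div}E_1-\sin\vartheta\operatorname{div}E_2$. Hence
$$Xg=-(\operatorname{div}E_1)\,\ell_1-(\operatorname{div}E_2)\,\ell_2$$
is linear. By Lemma \ref{coh} it equals $db$ for a function $b$ on $M$, that is, $E_jb+\operatorname{div}E_j=0$ for $j=1,2$.

So both $E_1$ and $E_2$ preserve the area form $e^b\,dx^1\wedge dx^2$. Write this form as $\mu\,\ell_1\wedge\ell_2$, with $\mu>0$. Its contractions with $E_1$ and $E_2$ are closed, which means that $\mu\ell_1$ and $\mu\ell_2$ are closed 1-forms. The frame dual to them consists of commuting vector fields and defines a transitive action of $\R^2$ on $M$. This identifies $M$ with the quotient of $\R^2(z^1,z^2)$ by a lattice in such a way that $dz^j=\mu\ell_j$.

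In these coordinates $\vartheta$ is the Euclidean angle of the velocity. Since it is constant along geodesics, the geodesics are straight lines. A linear change of coordinates turns the lattice into $\Z^2$. This proves Theorem \ref{B}. \qed

\subsection{Proof of Theorem \ref{A}}

First let the surface be the torus. By Lemma \ref{darboux}, the connection of $F$ satisfies the hypotheses of Theorem \ref{B}, so we may choose the coordinates on $M=\R^2/\Z^2$ such that $\lambda=0$. Write $F=rf$ in these coordinates, without symmetrising. By Lemma \ref{darboux}, for fixed $\theta$ the function $f+f_{\theta\theta}$ is constant along the lines of direction $\theta$. Lines of irrational slope are dense in $M$. So $f+f_{\theta\theta}$ is independent of $x$ for such $\theta$, and by continuity for all $\theta$.

The average $F_0(y)=\int_MF(x,y)\,dx$ is a Minkowski norm with the same function $f+f_{\theta\theta}$. Hence $F-F_0=\beta_1(x)y^1+\beta_2(x)y^2$, where $\beta_1$ and $\beta_2$ have mean zero. Equation \eqref{EL} now reads $\partial_{x^1}\beta_2-\partial_{x^2}\beta_1=0$. A closed 1-form whose coefficients have mean zero is exact, so $F=F_0+dh$.

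For the Klein bottle, apply this on the orientation cover, and let $\tau$ be the deck involution. A lift of $\tau$ to $\R^2$ is a diffeomorphism sending lines to lines, and is therefore affine. As $\tau$ preserves $F$, it then preserves the average $F_0$, and hence also $dh$. The constant $h\circ\tau-h$ is zero because $\tau^2=\mathrm{id}$. So $F_0$ and $h$ descend to the Klein bottle, which completes the proof. \qed

\section{The role of the assumptions and conclusion}

Theorem \ref{B} combines two assumptions, the absence of conjugate points and the invariant volume. Neither one alone implies even that the geodesics are those of a Riemannian metric. The first example is a Gaussian thermostat of the kind found in \cite{AD}.

\begin{example}\label{ex2}
Let $\lambda=-2\pi\cos(2\pi x^2)\sin\theta$, which becomes a cubic form after multiplication by $\cos^2\theta+\sin^2\theta$. Then $\theta+\sin(2\pi x^2)$ is a first integral, so $m=1$ solves $\mathcal Jm=0$. By Sturm's separation theorem there are no conjugate points. The solutions of $dx^2/dx^1=-\tan(\sin 2\pi x^2)$ are geodesics, and those near the closed geodesic $x^2=0$ are asymptotic to it. This cannot happen for straight lines on a flat torus. By Lemma \ref{darboux} and Theorem \ref{B}, no Finsler metric has these geodesics.
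\end{example}

\begin{theorem}\label{C}
There is a reversible Douglas metric on the 2-torus whose geodesics are not those of any Riemannian metric.
\end{theorem}

\begin{proof}
Let $P=\cos^3\theta+\sin^3\theta$, and consider the equation
\begin{equation}\label{strip}
\cos\theta\;\partial_s S+\partial_\theta(PS)=0
\end{equation}
for a function $S(s,\theta)$. Near the zeros of $\cos\theta$ we have $P\neq0$, and $S=1/|P|$ is a solution there. Choose smooth positive initial values $S(0,\theta)$ equal to $1/|P|$ near these zeros. Away from the zeros the circle $s=0$ is noncharacteristic, so the Cauchy problem has a unique local solution. These solutions fit together to a smooth positive solution of \eqref{strip} on $\{|s|\le\delta\}$ for some $\delta>0$.

Put $s(x^1)=\delta\sin(2\pi x^1)$ and $\lambda=s'(x^1)P(\theta)$. Then $\rho=S(s(x^1),\theta)$ solves \eqref{rho}. By Lemma \ref{darboux}, the corresponding geodesics are those of a reversible Douglas metric.

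Suppose a Riemannian metric $g$, with norm $rf$, has the same geodesics. Since $f+f_{\theta\theta}=\det g/f^3$, the function $q=(f+f_{\theta\theta})^{-2/3}$ is a positive quadratic form in $\cos\theta,\sin\theta$. By \eqref{rho} it satisfies the linear equation $Xq=\frac23\lambda_\theta q$. After averaging over $x^2$ we may assume that $q$ does not depend on $x^2$. On an interval where $s'\neq0$ we use $s$ as the coordinate and obtain
$$\cos\theta\;q_s=\tfrac23P_\theta\,q-Pq_\theta .$$
With $p=\tan\theta$ and $q=(A+Bp+Cp^2)\cos^2\theta$, this becomes
$$A_s+B_s\,p+C_s\,p^2=-B-2Cp+2Ap^2+Bp^3 .$$
Comparing the coefficients of $p^3$, $p$ and $p^2$ in turn gives $B=0$, $C=0$ and $A=0$. This contradicts $q>0$.
\end{proof}

Thus Douglas tori have more systems of geodesics than Riemannian tori, but the systems without conjugate points are the same in both classes.

Two natural extensions are not settled here. The first is whether a Douglas metric without conjugate points on a closed surface of negative Euler characteristic must be Randers. On such a surface the circle bundle is nontrivial, so a map as in Lemma \ref{first} cannot exist. The second is whether Theorem \ref{A} holds for tori of dimension $n\geq3$. A positive answer would contain the theorem of Burago and Ivanov. Our argument does not reach this case, because it relies on the fibres of $N$ being circles.

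\begin{thebibliography}{99}\small

\bibitem{AG} J.~C.~\'Alvarez Paiva, J.~Barbosa Gomes, {\it Periodic solutions of Hilbert's fourth problem}, arXiv:1809.02783.

\bibitem{AB} J.~C.~\'Alvarez Paiva, G.~Berck, {\it Finsler surfaces with prescribed geodesics}, arXiv:1002.0243.

\bibitem{AD} Y.~M.~Assylbekov, N.~S.~Dairbekov, {\it Hopf type rigidity for thermostats}, Ergodic Theory Dynam. Systems {\bf 34} (2014).

\bibitem{GCR} J.~Barbosa Gomes, M.~J.~Dias Carneiro, R.~O.~Ruggiero, {\it Hopf conjecture holds for analytic, $k$-basic Finsler two-tori without conjugate points}, Bull. Braz. Math. Soc. {\bf 46} (2015).

\bibitem{BL} N.~Bartelme{\ss}, J.~Lang, {\it Finsler metrics that are both Douglas and generalized Berwald in dimension two}, arXiv:1910.02541.

\bibitem{Bi} M.~Bialy, {\it Rigidity for periodic magnetic fields}, Ergodic Theory Dynam. Systems {\bf 20} (2000).

\bibitem{BDE} R.~Bryant, M.~Dunajski, M.~Eastwood, {\it Metrisability of two-dimensional projective structures}, J. Differential Geom. {\bf 83} (2009).

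\bibitem{BI} D.~Burago, S.~Ivanov, {\it Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. {\bf 4} (1994).

\bibitem{Bu} H.~Busemann, {\it The Geometry of Geodesics}, Academic Press, 1955.

\bibitem{CK} C.~Croke, B.~Kleiner, {\it On tori without conjugate points}, Invent. Math. {\bf 120} (1995).

\bibitem{DP} N.~S.~Dairbekov, G.~P.~Paternain, {\it Entropy production in Gaussian thermostats}, Comm. Math. Phys. {\bf 269} (2007).

\bibitem{EM} J.~Echevarr\'{\i}a Cuesta, J.~Marshall Reber, {\it Thermostats without conjugate points}, preprint, 2025.

\bibitem{H} E.~Hopf, {\it Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. USA {\bf 34} (1948).

\bibitem{LM} C.~LeBrun, L.~J.~Mason, {\it Zoll manifolds and complex surfaces}, J. Differential Geom. {\bf 61} (2002).

\bibitem{MS} V.~S.~Matveev, S.~Saberali, {\it Conformally related Douglas metrics are Randers}, arXiv:1907.05134.

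\bibitem{MP} T.~Mettler, G.~P.~Paternain, {\it Convex projective surfaces with compatible Weyl connection are hyperbolic}, Anal. PDE {\bf 13} (2020).

\bibitem{PU} L.~Pestov, G.~Uhlmann, {\it Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. {\bf 161} (2005).

\bibitem{Sz} Z.~I.~Szab\'o, {\it Positive definite Berwald spaces}, Tensor (N.S.) {\bf 35} (1981).

\bibitem{Z} N.~S.~Zinoviev, {\it Examples of Finsler metrics without conjugate points: metrics of revolution}, St. Petersburg Math. J. {\bf 20} (2009).

\end{thebibliography}
\end{document}
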